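\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\Sigma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{{\bf The critical density in the Uncertainty Principle for thin sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how large $\e$ can be in the inequality
$\int|f|^2\lesssim\int_{E^c}|f|^2+\int_{\s^c}|\hat f|^2$ for sets
$E,\s\subset\R^d$ that are $\e$-thin at scales $\rho_1,\rho_2$. If Kovrizhkin's
compatibility condition holds at infinity with arbitrarily small constants, the
exact range is $\e<1/2$. For the scale $\min(1,\kappa/|x|)$ the critical density
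is always strictly less than $1/2$, which settles a question of Wang and Wang.
Its distance from $1/2$ is of exact order $\kappa^6$ for small $\kappa$, and it
equals $\kappa^{-d+o(1)}$ for large $\kappa$. Our counterexamples are nonzero
functions which, together with their Fourier transforms, vanish outside thin
sets.
\end{abstract}

\section{Introduction}

An Uncertainty Principle forbids a function and its Fourier transform to live on
two small sets at once; see \cite{HJ} for the general theory. We write
$\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and consider, for
$f\in L^2(\R^d)$, the inequality
\begin{equation}\label{UP}
\int|f|^2\le C\Big(\int_{E^c}|f|^2+\int_{\s^c}|\hat f|^2\Big).
\end{equation}
It holds for sets of finite measure by the Amrein--Berthier theorem \cite{AB},
and for bounded $\s$ and relatively dense $E^c$ by the Logvinenko--Sereda
theorem \cite{LS}. We will use the latter in Kovrijkine's form
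\cite[Theorem 3]{K1}. Let $D(x,r)$ be the ball with center $x$ and radius $r$.
If $E^c$ occupies at least a fraction $\gamma>0$ of every cube of side $\ell$,
and $\hat g$ is supported in $D(0,T)$ with $T\ge1$, then
\begin{equation}\label{LS}
\int|g|^2\le e^{CT}\int_{E^c}|g|^2,\qquad C=C(d,\gamma,\ell).
\end{equation}

A measurable set $E$ is {\it $\e$-thin} with respect to a positive function
$\rho$ if
$$|E\cap D(x,\rho(|x|))|\le\e\,|D(x,\rho(|x|))|\quad\mbox{for all }x\in\R^d.$$
A {\it profile} is a positive continuous non-increasing function on $[0,\infty)$
that tends to $0$. Fix two profiles $\rho_1,\rho_2$. We call
$(\e_1,\e_2)\in(0,1)^2$ {\it admissible} if \eqref{UP} holds with one constant
for all $E$ and $\s$ that are $\e_1$-thin and $\e_2$-thin with respect to
$\rho_1$ and $\rho_2$. We call it a {\it pair of non-uniqueness} if, for some
such sets and some $f\ne0$, the right side of \eqref{UP} is zero. The
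{\it critical density} $\e_c$ is the supremum of the $\e$ for which $(\e,\e)$ is
admissible, and $\e_c=0$ if there are none.

Shubin, Vakilian and Wolff \cite{SVW} proved that $\e_c>0$ for
$\rho_1=\rho_2=\min(1,1/t)$. Kovrizhkin \cite{K2} proved that $\e_c>0$ if and
only if
\begin{equation}\label{RHO}
t\,\rho_2\big(C_1/\rho_1(t)\big)\le C_2
\end{equation}
for some $C_1,C_2>0$ and all $t$. Both papers ask whether every $\e<1$ is
allowed. M.~Wang and Y.~Wang \cite{WW} recently showed that the answer is no.
For $d=1$ and $\rho_1=\rho_2=\min(1,\kappa/t)$ they proved that no pair with
$\e_1+\e_2\ge1$ is admissible, and that
$$\frac1{2(1+32\kappa)}\le\e_c\le\frac12\qquad(0<\kappa\le1).$$
They also report a formal verification, in all dimensions, of
$\frac12-C_d\kappa^{1/3}\le\e_c\le\frac12$ for $\kappa\le\frac18$. They leave
open whether $\e_c=1/2$ in the original case $\kappa=1$.

For a general pair of profiles put
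$$\kappa=\limsup_{X,N\to\infty}\min\big(N\rho_1(X),\,X\rho_2(N)\big)\in[0,\infty].$$
Equivalently, $\kappa$ is the infimum of the $s$ for which \eqref{RHO} holds
with $C_1=C_2=s$ for all large $t$. For the profile $\min(1,\kappa/t)$ this
agrees with the earlier meaning of $\kappa$. Our first result gives the exact
range of densities when $\kappa=0$.

\begin{thm}\label{T1}
Let $\rho_1,\rho_2$ be profiles.

{\rm(a)} If $\e_1+\e_2<1$, there is $\kappa_0=\kappa_0(d,\e_1,\e_2)>0$ such that
$(\e_1,\e_2)$ is admissible whenever $\kappa<\kappa_0$.

{\rm(b)} If $\e_1+\e_2\ge1$, then $(\e_1,\e_2)$ is not admissible. If
$\e_1+\e_2>1$, it is a pair of non-uniqueness.

In particular, when $\kappa=0$, a pair is admissible if and only if
$\e_1+\e_2<1$.
\end{thm}

Our main result finds the distance from $\e_c$ to $1/2$ up to a constant factor.
It needs a mild regularity assumption, which all power laws satisfy.

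\begin{thm}\label{T2}
Let $\rho_1,\rho_2$ be profiles such that, for some $m>0$, the functions
$t^m\rho_i(t)$ are non-decreasing for large $t$. Put
$$\omega=\limsup_{t\to\infty}\,\max\big(t\rho_1(1/\rho_2(t)),\,
t\rho_2(1/\rho_1(t))\big).$$
There are $c,C>0$, depending only on $d$ and $m$, such that
\begin{equation}\label{main}
c\min(1,\omega)^3\le\frac12-\e_c\le C\min(1,\omega)^3 .
\end{equation}
Moreover, $(\e,\e)$ is a pair of non-uniqueness for
$\e>\frac12-c\min(1,\omega)^3$.
\end{thm}

The proof in \cite{K2} allows $\e$ of order $(1+C_1^d+C_2^d)^{-1}$. The next
theorem shows that the exponent $d$ cannot be improved. Its lower bound is
Kovrizhkin's, except that \eqref{RHO} is now needed only at infinity.

\begin{thm}\label{T3}
For all profiles, $\e_c\ge c_d(1+\kappa)^{-d}$. If $0<\eta<d$ and
$\kappa\ge\kappa_1(d,\eta)$, then $(\e,\e)$ is a pair of non-uniqueness for
every $\e>\kappa^{-d+\eta}$. This includes every $\e>0$ when $\kappa=\infty$.
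\end{thm}

For example, let $\rho_1=\min(1,t^{-a})$ and $\rho_2=\min(1,t^{-b})$. Then
$\e_c=1/2$ if $ab>1$, $0<\e_c<1/2$ if $ab=1$, and $\e_c=0$ if $ab<1$. For the
profile of \cite{WW} we have $\omega=\kappa^2$, and we obtain the following.

\begin{cor}\label{C1}
Let $\rho_1=\rho_2=\min(1,\kappa/t)$. Then $\e_c<1/2$ for every $\kappa>0$ and
every $d$. Moreover,
$$c_d\kappa^6\le\tfrac12-\e_c\le C_d\kappa^6\quad(\kappa\le1),\qquad
\e_c=\kappa^{-d+o(1)}\quad(\kappa\to\infty).$$
If $d=1$, then $\e_c\ge\frac1{2(1+4\kappa)}$ for every $\kappa>0$.
\end{cor}

We do not determine the numerical value of $\e_c$ when $0<\kappa<\infty$. For
$d=\kappa=1$ our results give $1/10\le\e_c<1/2$. We also do not know whether the
$o(1)$ in the exponent can be removed.

Section \ref{proof} contains the lower bounds for $\e_c$ and Section
\ref{counter} the upper bounds. Throughout, $\|\cdot\|$ is the $L^2$ norm, and
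$k=\chi_{D(0,1)}/|D(0,1)|$.

\section{Proof of the Uncertainty Principles}\label{proof}

We divide phase space into two regions. In one the frequency is too low to
resolve $E$, and in the other the same is true of $\s$ on the Fourier side. This
idea underlies the operators of \cite{SVW,K2} and the anti-Wick operator of
\cite{WW}. In the version below only the behavior at infinity matters.

\begin{lem}\label{L1}
Let $0<\gamma\le\frac12$ and $c,\alpha_1,\alpha_2>0$. Let
$a_1(y,\xi),a_2(y,\xi)$ be measurable functions of $|y|$ and $|\xi|$ with values
in $[0,1]$. Then $(\e_1,\e_2)$ is admissible under the following two conditions.

{\rm(i)} For all large $|y|$, all $E$ that are $\e_1$-thin with respect to
$\rho_1$, and all $u$ vanishing outside $E\cap D(y,\gamma|y|)$,
$$\int a_1(y,\xi)|\hat u(\xi)|^2d\xi\le\alpha_1\|u\|^2 .$$
The same holds for $a_2,\alpha_2,\e_2,\rho_2$ with $y$ and $\xi$ interchanged.

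{\rm(ii)} There are $R,S$, with $\min(R,S)$ arbitrarily large, such that
$$\chi_{\{|y|>R\}}(a_1-\alpha_1)+\chi_{\{|\xi|>S\}}(a_2-\alpha_2)\ge c
\quad\mbox{if }|y|>R\mbox{ or }|\xi|>S.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{L1}.}
Let $\mathcal E=\int_{E^c}|f|^2+\int_{\s^c}|\hat f|^2$ and
$\phi(x)=2^{d/4}e^{-\pi|x|^2}$. Put $f_y=f\phi(\cdot-y)$ and
$V(y,\xi)=|\widehat{f_y}(\xi)|^2$. Since $\hat\phi=\phi$, $V(y,\xi)$ is also the
squared modulus at $y$ of the inverse Fourier transform of
$\hat f\phi(\cdot-\xi)$. In particular $\int V\,d\xi=\|f_y\|^2$ and
$\int V\,dy=|\hat f|^2*\phi^2$.

Let $u_y$ be the restriction of $f_y$ to $E\cap D(y,\gamma|y|)$. By (i) and the
triangle inequality, for large $|y|$,
$$\int(a_1-\alpha_1-c/4)V\,d\xi\le C\|f_y-u_y\|^2 .$$
The integral of $\|f_y-u_y\|^2$ over $|y|>R$ is at most
$\mathcal E+\|f\|^2\int_{|z|\ge\gamma R}\phi^2$. We add the corresponding
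estimate on the Fourier side and use (ii). With $T=\min(R,S)$ this gives
$$\iint_{\{|y|>R\}\cup\{|\xi|>S\}}V\le C\mathcal E+Ce^{-\gamma^2T^2}\|f\|^2 .$$
By symmetry we may suppose $T=S$. The left side is then at least
$\frac12\int_{|\xi|>T}|\hat f|^2$, because the exterior of a ball contains a
half-space through each of its points. By Lemma \ref{L2} below, with $t_0=0$ and
$\Lambda$ large, $E^c$ is relatively dense with parameters independent of $E$.
Applying \eqref{LS} to the part of $f$ with spectrum in $D(0,T)$, we get
$$\|f\|^2\le Ce^{CT}\Big(\mathcal E+\int_{|\xi|>T}|\hat f|^2\Big)
\le Ce^{CT}\mathcal E+Ce^{CT-\gamma^2T^2}\|f\|^2 .$$
The constants do not depend on $f,E,\s$ or $T$. For $T$ large the last term can
be absorbed. \done

To verify (i) we first pass to a constant radius.

\begin{lem}\label{L2}
Let $E$ be $\e$-thin with respect to a profile $\rho$. Let $t_0\ge0$,
$r=\rho(t_0)$ and $E_0=E\cap\{|x|\ge t_0\}$. Then $E_0$ is $C_d\e$-thin with
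respect to the constant $r$. For $\Lambda\ge1$ it is
$(\e+C_d\Lambda^{-1/2})$-thin with respect to the constant $\Lambda r$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L2}.}
By the Besicovitch covering theorem, $E_0\cap D(x,r)$ is covered with bounded
overlap by balls $D(z,\rho(|z|))\subset D(x,2r)$. This gives the first claim.

For the second, put $\delta=\Lambda^{-1/2}$ and $r_i=(1+\delta)^{-i}r$. The
spherical shells $A_i=\{x:|x|\ge t_0,\ r_{i+1}<\rho(|x|)\le r_i\}$, $i\ge0$,
partition $\{|x|\ge t_0\}$. For $x\in A_i$ we have
$|E\cap D(x,r_{i+1})|\le\e(1+\delta)^d|D(x,r_{i+1})|$. Let $D$ be a ball of
radius $\Lambda r$, and integrate this inequality over $x\in D\cap A_i$. We find
that the points $z\in E$ with $D(z,r_{i+1})\subset D\cap A_i$ have measure at
most $\e(1+\delta)^d|D\cap A_i|$. Any other point of $D\cap A_i$ is within $r$
of $\partial D$, or within $r_{i+1}$ of one of the two spheres bounding $A_i$. A
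sphere meets $D$ in area at most $C(\Lambda r)^{d-1}$, and
$\sum r_{i+1}=r/\delta$. So these other points have total measure at most
$C(\Lambda\delta)^{-1}|D|$. \done

The exponent $3$ in \eqref{main} comes from the next lemma. Its first step, the
inversion of a convolution on band-limited functions, is borrowed from the large
sieve of Donoho and Logan \cite{DL}.

\begin{lem}\label{L3}
There are $s_0\in(0,1)$ and $C$, depending only on $d$, with the following
property. For $0<w\le s_0$ let $A_w$ equal $1$ on $[0,w]$, $\frac12$ on
$(w,s_0]$, and $0$ on $(s_0,\infty)$. If $E$ is $\e$-thin with respect to a
constant $r$ and $u$ vanishes outside $E$, then
$$\int A_w(r|\xi|)|\hat u(\xi)|^2d\xi\le\e(1+Cw^3)\|u\|^2 .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{L3}.}
We may take $r=1$. Let $g=g_0+g_1$, where $\hat g_0$ vanishes outside
$\{|\xi|\le w\}$ and $\hat g_1$ outside $\{w<|\xi|\le s_0\}$. We will prove
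\begin{equation}\label{sieve}
\int_E|g|^2\le\e\big((1+Cw^3)\|g_0\|^2+2\|g_1\|^2\big).
\end{equation}
This suffices. Indeed, for $\hat g=A_w(|\xi|)\hat u$ the right side is at most
$\e(1+Cw^3)I$, where $I=\int A_w|\hat u|^2=\int_Eg\bar u$, and we apply the
Cauchy--Schwarz inequality.

Fix a real even Schwartz function $W$ with $\hat W\hat k=1$ on a ball
$D(0,3s_1)$, and let $s_0\le s_1$. Put $F=W*|g|^2$. Then $|g|^2=k*F$ and
$\int F=\|g\|^2$. Since $0\le k*\chi_E\le\e$,
$$\int_E|g|^2=\int(k*\chi_E)F\le\e\|g\|^2+\e\int F_- ,$$
where $F_-=\max(-F,0)$. Define $Qg(x)=\int|W(y)||g(x-y)-g(x)|^2dy$. Expand
$|g(x-y)|^2$ about $g(x)$ and use $\int W=1$. This gives
$F\ge\frac12|g|^2-B\,Qg$ with $B=2\|W\|_1+1$. Since $Qg\le2Qg_0+2Qg_1$ and
$|g|^2\ge\frac12|g_0|^2-|g_1|^2$, we have
$$F_-\le\big(2B\,Qg_0-\tfrac14|g_0|^2\big)_++2B\,Qg_1+\tfrac12|g_1|^2 .$$
By Plancherel's theorem $\int Qg_1\le Cs_0^2\|g_1\|^2$. We fix $s_0$ so small
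that the last two terms have integral at most $\|g_1\|^2$. Subtracting the
linear Taylor term and using Plancherel's theorem again, we get
$Qg_0\le C|\nabla g_0|^2+Z$ with $Z\ge0$ and $\int Z\le Cw^4\|g_0\|^2$.

It remains to bound $\int(C|\nabla g_0|^2-|g_0|^2)_+$ by $C'w^3\|g_0\|^2$. For a
suitable $b=b(d)$, this integral is at most a constant times the sum of
$$\int_{\{|v|<b|\partial_jv|\}}(\partial_jv)^2,\qquad
1\le j\le d,\quad v\in\{\mathrm{Re}\,g_0,\mathrm{Im}\,g_0\}.$$
For real $v\in H^2(\R)$ we have
\begin{equation}\label{zeros}
\int_{\{|v|<b|v'|\}}v'^2\le2b\int|v'v''| .
\end{equation}
To see this, let $\Psi$ be the median of $vv'$, $bv'^2$ and $-bv'^2$. It is
absolutely continuous and vanishes at infinity. On $\{|v|<b|v'|\}$ we have
$\Psi'=v'^2+vv''\ge v'^2-b|v'v''|$. Almost everywhere else
$|\Psi'|=2b|v'v''|$. Now \eqref{zeros} follows from $\int\Psi'=0$.

We apply \eqref{zeros} on lines parallel to the axes. Since
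$\|\partial_jv\|\,\|\partial_j^2v\|\le(2\pi w)^3\|g_0\|^2$, this proves
\eqref{sieve}. \done

\noindent{\bf Proof of Theorem \ref{T1}(a) and of the lower bound in Theorem
\ref{T3}.}
Let $s>\kappa$ and $\gamma=\frac12$. Let $a_1$ and $a_2$ be the indicator
functions of
$$\{|\xi|\rho_1(|y|/2)\le2s\}\quad\mbox{and}\quad\{|y|\rho_2(|\xi|/2)\le2s\}.$$
Take $R$ large and $S=2s/\rho_1(R/2)$. Condition \eqref{RHO} with $C_1=C_2=s$
gives $a_1+a_2\ge1$ for $|y|>R$, and $a_2=1$ for $|y|\le R$, $|\xi|>S$. Clearly
$a_1=1$ for $|y|>R$, $|\xi|\le S$. So (ii) holds whenever $\alpha_1+\alpha_2<1$.
To check (i) we use Lemma \ref{L2} with $t_0=|y|/2$, and likewise on the Fourier
side.

For Theorem \ref{T1}(a), let $\sigma=(1-\e_1-\e_2)/5$. Choose $\Lambda$ with
$C_d\Lambda^{-1/2}\le\sigma$. Then choose $s$ so small that $w=2s\Lambda$
satisfies $w\le s_0$ and $Cw^3\le\sigma$. Lemmas \ref{L2} and \ref{L3} give (i)
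with $\alpha_i=\e_i+2\sigma$. Thus $\kappa_0=s$ works.

For Theorem \ref{T3}, suppose $\kappa<\infty$ and take $s=\kappa+1$. Let
$r=\rho_1(|y|/2)$ and $T=2s/r$. If $\hat g$ is supported in $|\xi|\le T$, then
reproducing $g$ with a Schwartz kernel gives
$|g|^2\le CT^d(1+T|\cdot|)^{-d-1}*|g|^2$. The first claim of Lemma \ref{L2} then
gives $\int_{E_0}|g|^2\le C_d\e s^d\|g\|^2$. By duality (i) holds with
$\alpha_i=C_d\e s^d$. \done

\noindent{\bf Proof of the right inequality in \eqref{main}.}
We may assume $s_0^{-m}\omega<s_0$, since otherwise the inequality is trivial.
Let $s_0^{-m}\omega<w\le s_0$. By regularity, for large $t$,
\begin{equation}\label{w}
t\rho_2(s_0/\rho_1(t))\le w,\qquad t\rho_1(s_0/\rho_2(t))\le w .
\end{equation}
Put $a_1=A_w(|\xi|\rho_1(|y|))$, $a_2=A_w(|y|\rho_2(|\xi|))$ and
$S=s_0/\rho_1(R)$, with $R$ large. Suppose $|y|>R$ and $|\xi|>S$. By \eqref{w},
if one of $a_1,a_2$ is $0$ then the other is $1$, so $a_1+a_2\ge1$. Also
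$a_1\ge\frac12$ for $|y|>R$, $|\xi|\le S$, and $a_2=1$ for $|y|\le R$,
$|\xi|>S$. So (ii) holds whenever $\alpha_1=\alpha_2<\frac12$.

Let $\gamma$ be small and $|y|$ large. On $D(y,2\gamma|y|)$ we have
$\rho_1(|x|)/\rho_1(|y|)=1+O(\gamma)$. Hence $E\cap D(y,\gamma|y|)$ is
$(\e+C\gamma)$-thin with respect to the constant $\rho_1(|y|)$, and similarly
for $\s$. Lemma \ref{L3} gives (i) with $\alpha_i=(\e+C\gamma)(1+Cw^3)$. Letting
$\gamma\to0$ and $w\to s_0^{-m}\omega$, we get
$\e_c\ge\frac12(1+C\omega^3)^{-1}$. \done

\noindent{\bf Proof of the last claim of Corollary \ref{C1}.}
We use the large sieve inequality of \cite{DL}: if $d=1$ and $\hat g$ is
supported in an interval of length $\Omega$, then for every $\delta>0$
$$\int_E|g|^2\le(\Omega+\delta^{-1})\sup_x|E\cap[x,x+\delta]|\cdot\|g\|^2 .$$
Take $a_1=\chi_{\{|\xi|\le|y|\}}$, $a_2=\chi_{\{|y|\le|\xi|\}}$ and $R=S$. Apply
the inequality to $E\cap D(y,\gamma|y|)$ with $\Omega=2|y|$ and
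$\delta=2\kappa/|y|$. As in the previous proof, (i) holds with
$\alpha_i=(\e+C\gamma)(1+4\kappa)$, and (ii) holds if this is less than
$\frac12$. \done

\section{Counterexamples}\label{counter}

We replace the sets by densities with values in $(0,1]$, and remove the
resulting error by successive rapidly oscillating corrections. Schemes of this
kind are familiar from convex integration and from the construction of Nazarov
and Olevskii \cite{NO}. The obstruction at density $1/2$ was found in \cite{WW}
by a different method, based on free projections.

Fix $\e_1,\e_2\in(0,1)$ and put $\lambda_i=(1-\e_i)/\e_i$. A {\it state} is a
triple $(f,h_1,h_2)$, where $f\in L^2$ and the $h_i$ are measurable functions
with $0<\inf h_i\le h_i\le1$ and $h_i=\e_i$ outside a bounded set. Let
$\Theta_i\ge\e_i$ be the supremum of the averages of $h_i$ over the balls
$D(x,\rho_i(|x|))$. The {\it defects} of the state are
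$$\Delta_1=\int|f|^2\,\frac{1-h_1}{h_1},\qquad
\Delta_2=\int|\hat f|^2\,\frac{1-h_2}{h_2},\qquad\Delta=\Delta_1+\Delta_2 .$$
A {\it $\delta$-successor} is a state $(\tilde f,\tilde h_1,\tilde h_2)$ with
$\tilde\Theta_i\le\Theta_i+\delta$ and $\|\tilde f\|\ge\|f\|-\delta$. We will
often use the following fact.
\begin{itemize}
\item[(W)] If uniformly bounded functions vanish outside a fixed ball and tend
to $0$ weak-$*$, then their averages over $D(x,\rho_i(|x|))$ tend to $0$
uniformly in $x$.
\end{itemize}
It holds because the normalized indicators of the relevant balls form a
precompact subset of $L^1$. Our first step moves the defect from one side of the
Fourier transform to the other.

\begin{lem}\label{L4}
For every $\delta>0$, each state has a $\delta$-successor with
$\tilde h_2=h_2$,
$$\tilde\Delta_1\le\delta,\qquad
|\tilde\Delta_2-\Delta_2-\lambda_2\Delta_1|\le\delta,\qquad
\|\tilde f-f\|^2\le\Delta_1+\delta,$$
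and $\int_{\{h_2=\e_2\}}|\hat{\tilde f}|^2\ge\Delta_1-\delta$. The same is true
with the roles of $(f,h_1)$ and $(\hat f,h_2)$ interchanged.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L4}.}
Take a large cube $B$ and a small $0<\tau<\inf h_1$. Let $h^{(n)}$ equal $h_1$
outside $B$, take only the values $\tau$ and $1$ in $B$, and have the same
integral as $h_1$ over each of the $n^d$ congruent subcubes of $B$. Then
$h^{(n)}\to h_1$ weak-$*$. Put $f_n=fh^{(n)}/h_1$ and $r_n=f_n-f$. Since
$(h^{(n)})^2=(1+\tau)h^{(n)}-\tau$ on $B$,
$$\|r_n\|^2\to\int_B|f|^2\,\frac{(h_1-\tau)(1-h_1)}{h_1^2}.$$
This limit is as close to $\Delta_1$ as we wish. The first defect of
$(f_n,h^{(n)},h_2)$ is at most $\tau\int_B|f|^2h_1^{-2}+\lambda_1\int_{B^c}|f|^2$,
which is as small as we wish.

The $r_n$ are supported in $B$ and tend to $0$ weakly. So $\hat r_n\to0$
pointwise and boundedly, and hence in $L^2$ of the bounded set $\{h_2\ne\e_2\}$.
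Therefore the second defect is $\Delta_2+\lambda_2\|r_n\|^2+o(1)$, and
$\int_{\{h_2=\e_2\}}|\hat f_n|^2\ge\|r_n\|^2+o(1)$. Also
$\|f_n\|^2=\|f\|^2+\|r_n\|^2+o(1)$. By (W), a large $n$ gives the required
state. \done

All our counterexamples come from the following criterion.

\begin{lem}\label{L5}
Let $\mu\ge0$ satisfy $\mu\max(1,\lambda_2)<1$, and let $L>0$. Suppose that for
every state, every bounded measurable $K\subset\{h_1=\e_1\}$ and every
$\delta>0$ there is a $\delta$-successor with
\begin{equation}\label{step}
\tilde\Delta\le\Delta+(\mu-\lambda_1)\|g\|^2+\delta,\qquad
\|\tilde f-f\|\le L\|g\|+\delta,
\end{equation}
where $g=f\chi_K$. Then every $(\e_1',\e_2')$ with $\e_i<\e_i'<1$ is a pair of
non-uniqueness.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L5}.}
Given a state, put $\Pi=\Delta_2+\lambda_2\Delta_1$. Apply Lemma \ref{L4} on the
first side and then on the second. Up to arbitrarily small errors, the new state
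has defects $\lambda_1\Pi$ and $0$, and $\int_{\{h_1=\e_1\}}|f|^2=\Pi$. (The
upper bound for this integral comes from the value of the first defect.) Choose
$K$ carrying almost all of this integral and apply \eqref{step}. Again up to
arbitrarily small errors, the total defect is now at most $\mu\Pi$. So the new
value of $\Pi$ is at most $\mu\max(1,\lambda_2)\Pi$, and $f$ has moved by at
most $C\sqrt\Pi$.

Start with $\|f\|=1$ and $h_i\equiv\e_i$. Repeat this procedure, keeping all
errors in the $n$th round below $2^{-n}\delta$, where $\delta$ is small. We get
states $(f_n,h_1^{(n)},h_2^{(n)})$ whose defects decay geometrically. Thus $f_n$
converges in $L^2$ to some $f$ with $\|f\|\ge\frac12$, and
$\Theta_i^{(n)}\le\e_i'$ for all $n$.

Along a subsequence $h_i^{(n)}\to h_i$ weak-$*$. Since
$\int|f_n|^2(1-h_1^{(n)})\le\Delta_1^{(n)}$, we have $\int|f|^2(1-h_1)=0$. So
$f$ vanishes outside $E=\{h_1=1\}$. This set is $\e_1'$-thin because
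$\chi_E\le h_1$. In the same way $\hat f$ vanishes outside the $\e_2'$-thin set
$\{h_2=1\}$. \done

\noindent{\bf Proof of Theorem \ref{T1}(b).}
If $\e_1+\e_2>1$, then $\lambda_1\lambda_2<1$. By symmetry suppose
$\lambda_1\le\lambda_2$. Leaving the state unchanged gives \eqref{step} with
$\mu=\lambda_1$, and $\mu\max(1,\lambda_2)<1$. Applying this to slightly smaller
densities proves non-uniqueness.

The case $\e_1+\e_2=1$ follows because admissibility is an open condition.
Suppose $(\e_1,\e_2)$ is admissible with constant $C$. Let $t<1$, and let $E,\s$
be $\e_1/t$-thin and $\e_2/t$-thin. For a ball $B$ and $t'<t$, choose
$E_n\subset E\cap B$ with $\chi_{E_n}\to t'\chi_{E\cap B}$ weak-$*$, and choose
$\s_n$ likewise. By (W), \eqref{UP} applies to $E_n,\s_n$ for large $n$. Let
$n\to\infty$, $t'\to t$, and let $B$ exhaust $\R^d$. We obtain \eqref{UP} for
$E,\s$ with the extra term $2C(1-t)\|f\|^2$ on the right. This term can be
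absorbed when $t$ is close to $1$. \done

To go below $1/2$ we need a thin density that captures more than its share of a
slowly varying function. The gain comes from reflecting an oscillation at the
zeros of that function. Let $\beta$ be the first positive zero of the Bessel
function $J_{d/2}$, and let $\av{\cdot}$ denote the mean over a period.

\begin{lem}\label{L6}
There is an absolute constant $q_0$ such that for every $q\ge q_0$ there are a
function $p(\theta)=\cos\theta-\cos\theta_0$ and an even, $2\pi$-periodic,
Lipschitz function $v:\R\to[-1,1]$ with the following properties. The function
$x\mapsto v(x_1)$ has nonpositive average over every ball of radius $\beta/q$,
and $\av{vp^2}\ge\frac12q^{-3}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L6}.}
Choose $\theta_0\in\{\frac\pi2,\frac\pi2+\frac\pi{2q}\}$ with
$|\sin q\theta_0|\ge1/\sqrt2$, and let $\sigma=-\mathrm{sign}\sin q\theta_0$.
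Put
$$v=\sigma\cos q\theta\ \mbox{ on }[0,\theta_0],\qquad
v=\sigma\cos q(2\theta_0-\theta)\ \mbox{ on }[\theta_0,\pi].$$
Then $v'(0)=v'(\pi)=0$. So the even periodic extension satisfies, on the circle,
$$v''+q^2v=-a(\delta_{\theta_0}+\delta_{-\theta_0}),\qquad
a=2q|\sin q\theta_0|\ge\sqrt2\,q .$$
Let $\Phi$ be the trigonometric polynomial with $\Phi''+q^2\Phi=p^2$. Then
$\Phi=q^{-2}p^2-q^{-4}(p^2)''+O(q^{-6})$, so
$\Phi(\pm\theta_0)=-2q^{-4}(1+O(q^{-2}))$. Integrating by parts, we get
$\av{vp^2}=-a\Phi(\theta_0)/\pi\ge\frac12q^{-3}$ for large $q$.

For the averages we use a classical auxiliary function. The radial function
$u(r)=r^{1-d/2}J_{d/2-1}(\beta r)$, $r=|x|$, solves $\nabla^2u+\beta^2u=0$. Its
derivative $-\beta r^{1-d/2}J_{d/2}(\beta r)$ is negative on $(0,1)$ and
vanishes at $1$. Hence $\psi=(u-u(1))\chi_{D(0,1)}$ is nonnegative and $C^1$,
and $\nabla^2\psi+\beta^2\psi$ is a constant multiple of $k$. Integration shows
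that the constant is $\beta^2\int\psi>0$. The function $V(x)=v(\beta x_1/q)$
satisfies $\nabla^2V+\beta^2V\le0$. So $k*V$, which is a positive multiple of
$\psi*(\nabla^2V+\beta^2V)$, is nonpositive. \done

From now on $\e_1=\e_2=\e\le\frac12$ and $\lambda=(1-\e)/\e$.

\begin{lem}\label{L7}
Assume the regularity hypothesis of Theorem \ref{T2}. Let $q\ge q_0$. Suppose
there is a sequence of pairs $(N,X)$, with $N,X\to\infty$, along which
\begin{equation}\label{NX}
\hat k\big(X\rho_2(N)e_1\big)=0,\qquad2\pi N\rho_1(X)\to\beta/q .
\end{equation}
Then for $\frac38\le\e\le\frac12$ we can achieve \eqref{step} with
$\mu=\lambda+C(1-2\e)-cq^{-3}$, where $c$, $C$ and $L$ are positive absolute
constants.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L7}.}
Take $v,p$ from Lemma \ref{L6}. Put $\tau=\frac1{16}$,
$H=\e+v/8\in[\frac14,\frac58]$, and $U=Hp=\sum U_le^{il\theta}$. The $U_l$ are
real, $|U_l|\le2$, and $\sum|U_l|<\infty$ since $U$ is Lipschitz. Let $N_0$ be
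another large parameter. In this proof $o(1)$ refers to the limit in which first
$N\to\infty$ and then $N_0\to\infty$. Put
$$G=\tfrac14g\cos2\pi N_0x_1,\qquad G^*=G\,U(2\pi Nx_1),$$
so that $\|G\|^2=\|g\|^2/32+o(1)$. Define
$$\tilde f(x)=f(x)+G(x)(1+\cos2\pi Nx_1)+\tau G^*(x-Xe_1)+\tau G^*(x+Xe_1).$$
Then $\|\tilde f-f\|\le\|g\|$. With $b_0=1$, $b_{\pm1}=\frac12$ and $b_l=0$
otherwise,
\begin{equation}\label{fhat}
\hat{\tilde f}(\xi)=\hat f(\xi)+\sum_l(b_l+2\tau U_l\cos2\pi X\xi_1)\,
\hat G(\xi-lNe_1).
\end{equation}
Let $\zeta,\zeta'$ be continuous, compactly supported functions with values in
$[0,1]$. We require $\zeta=1$ on $K$, $\zeta'=1$ on
$K'=\{N_0/2\le|\xi|\le2N_0\}$, and $\zeta'=0$ outside
$\{N_0/4\le|\xi|\le4N_0\}$. Define
\begin{align*}
\tilde h_1&=h_1+\frac\e4\chi_K\cos(2\pi N_0x_1)(1+\cos2\pi Nx_1)\\
&\qquad+\frac18\sum_\pm\zeta(x\mp Xe_1)\,v\big(2\pi N(x_1\mp X)\big),\\
\tilde h_2&=h_2+\e\cos(2\pi X\xi_1)\sum_{|l|\le1}\frac{2\tau U_l}{b_l}\,
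\zeta'(\xi-lNe_1).
\end{align*}
For large parameters the modifications take place on disjoint sets where
$h_i=\e$, and the new values lie in $[\frac3{16},\frac34]$.

First we check thinness. A ball $D(x,\rho_i(|x|))$ meets at most one of the
modified regions. The modification on $K$, and the term $l=0$, are handled by
(W). Near $\pm Xe_1$ the radii are $\rho_1(X)(1+o(1))$, by regularity. They tend
to $0$, so $\zeta$ is almost constant on each ball. By \eqref{NX} and Lemma
\ref{L6}, the average of the modification is at most $o(1)$. Near $\pm Ne_1$ the
radii are $r=\rho_2(N)(1+o(1))$, and the average of $\cos2\pi X\xi_1$ has
modulus at most $|\hat k(Xre_1)|$. This is $o(1)$ by \eqref{NX}, since $\hat k$
is continuous and vanishes at infinity. Hence $\tilde\Theta_i\le\Theta_i+o(1)$.

Next we compute the three terms of
$\tilde\Delta=\int|\tilde f|^2/\tilde h_1+\int|\hat{\tilde f}|^2/\tilde h_2
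-2\|\tilde f\|^2$. The new densities are bounded below independently of $N$ and
$N_0$, so we may ignore functions of norm $o(1)$. On $K$ we have
$\tilde f=f\tilde h_1/h_1$, and $\tilde h_1\to h_1$ weak-$*$ there. Near
$\pm Xe_1$ the original $f$ is negligible. So, with $J=\av{Hp^2}$,
$$\int|\tilde f|^2/\tilde h_1=\int|f|^2/h_1+2\tau^2J\|G\|^2+o(1).$$
In \eqref{fhat} we may replace $\hat f$ by its restriction to $D(0,N_0/4)$ and
$\hat G$ by its restriction to $K'$, because $\sum|U_l|<\infty$. The terms then
have disjoint supports. On $K'+lNe_1$ we have
$b_l\tilde h_2=\e(b_l+2\tau U_l\cos2\pi X\xi_1)$ if $|l|\le1$, and
$\tilde h_2=\e$ if $|l|\ge2$. Put $I=\sum_{|l|\le1}U_l^2$ and
$I'=\sum_{|l|\ge2}U_l^2$. The Riemann--Lebesgue lemma gives
\begin{align*}
\int|\hat{\tilde f}|^2/\tilde h_2&=\int|\hat f|^2/h_2
+\e^{-1}\big(\tfrac32+2\tau^2I'\big)\|G\|^2+o(1),\\
\|\tilde f\|^2&=\|f\|^2+\big(\tfrac32+2\tau^2(I+I')\big)\|G\|^2+o(1).
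\end{align*}
In particular $\|\tilde f\|\ge\|f\|+o(1)$, and
$$\tilde\Delta-\Delta=\Big[(\e^{-1}-2)\big(\tfrac32+2\tau^2I'\big)
+2\tau^2(J-2I)\Big]\|G\|^2+o(1).$$
Since $p$ has degree one, $J^2=\av{Up}^2\le I\av{p^2}$. Also
$J=\e\av{p^2}+\av{vp^2}/8$. Therefore
$$J-2I\le J\Big(1-\frac{2J}{\av{p^2}}\Big)
=J\Big(1-2\e-\frac{\av{vp^2}}{4\av{p^2}}\Big).$$
Here $\frac18\le J\le1$, $\av{p^2}\le\frac32$ and $I'\le4$. By Lemma \ref{L6},
$\tilde\Delta-\Delta\le(C(1-2\e)-cq^{-3})\|g\|^2+o(1)$. \done

\noindent{\bf End of proof of Theorem \ref{T2}.}
If $\omega=0$, we use Theorem \ref{T1}(b). Let $\omega>0$. Interchanging $f$ and
$\hat f$ if necessary, we may assume that
$N\rho_1(1/\rho_2(N))\ge\frac12\min(1,\omega)$ along a sequence $N\to\infty$.
The positive zeros $z_1<z_2<\dots$ of $t\mapsto\hat k(te_1)$ are those of
$J_{d/2}(2\pi t)$. So $z_n\to\infty$ and $z_{n+1}\le C_dz_n$. Put
$\nu_n=2\pi N\rho_1(z_n/\rho_2(N))$. For large $N$, regularity gives
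$\nu_1\ge c\min(1,\omega)$ and $\nu_{n+1}\ge c\nu_n$. Also $\nu_n\to0$ as
$n\to\infty$.

Take the first $n$ with $\nu_n\le\beta/q_0$, and let $X=z_n/\rho_2(N)$. After
passing to a subsequence we have \eqref{NX} with
$q_0\le q\le C/\min(1,\omega)$. Choose $\e$ by $1-2\e=c'q^{-3}$, where $c'$ is a
small absolute constant. Then $\lambda=1+O(c'q^{-3})$, so Lemma \ref{L7} gives
$\mu\lambda<1$. Lemma \ref{L5} yields non-uniqueness for all larger densities,
and with it the left inequality in \eqref{main}. \done

For large $\kappa$ there is room for many harmonics, and almost the whole defect
can be removed in one step.

\begin{lem}\label{L8}
There is $A=A(d)\ge2$ with the following property. Let $M>A$ and $n\ge n_0(d,M)$
be integers, and let $\e=(AM^{-d})^n$. If $\kappa>s:=4n^6M^{n+1}$, then we can
achieve \eqref{step} with $\mu=4\e^3$ and $L=L(d,M,n)$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L8}.}
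We first build a function on a torus. Fix $b\ge0$, supported in $[0,1]^d$, with
$\int b=1$ and $|\hat b(\xi)|\le Ce^{-|\xi|^{1/2}}$. Let $b_r$ be the
periodization of $r^{-d}b(x/r)$ on $\T^d=\R^d/\mathbb Z^d$. Divide $\T^d$ into
$M^d$ cubes $Q_i$ of side $1/M$. For $1\le j\le n$ put
$$r_j=M^{j-1-n},\qquad\phi_j=b_{r_j},\qquad
\phi_{j,i}=M^{-d}\phi_j-\chi_{Q_i}*b_{1/M},\qquad\psi=b_{M^{-n-1}} .$$
Each $\phi_{j,i}$ has mean zero and is supported in two cubes of side $2/M$.
Also $\sum_i\phi_{j,i}=\phi_j-1$. Introduce variables $t=(t_j)$ and
$\theta=(\theta_{j,i})$ with entries in $\T^d$, and put
$$\Gamma_j=\sum_i\phi_{j,i}(t_j)\psi(\theta_{j,i}),\qquad
B_j=\sum_i\phi_{j,i}(t_j)\big(\psi(\theta_{j,i})-1\big).$$
Then $\Gamma_j=\phi_j(t_j)+B_j-1$. With the convention $\phi_{n+1}=1$,
telescoping gives
\begin{equation}\label{F}
F:=1+\sum_{j=1}^nB_1\cdots B_{j-1}\Gamma_j
=\sum_{r=0}^nB_1\cdots B_r\,\phi_{r+1}(t_{r+1}).
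\end{equation}
Write $F=\sum c_{\bk\bl}e^{2\pi i(\bk\cdot\theta+\bl\cdot t)}$.

By the first formula in \eqref{F}, the mean of $F$ in $t$ is $1$. All its other
Fourier coefficients in $t$, as functions of $\theta$, are supported in
$$\mathcal T=\bigcup_{j,i}\{\theta:\theta_{j,i}\in[0,M^{-n-1}]^d\}.$$
By the second formula, the $\bk$th coefficient of $F$ in $\theta$ vanishes
unless the nonzero entries of $\bk$ are exactly $k_{1,i_1},\dots,k_{r,i_r}$ for
some $r\ge0$ and some $i_1,\dots,i_r$. In that case it equals
\begin{equation}\label{col}
\phi_{r+1}(t_{r+1})\prod_{j\le r}\hat\psi(k_{j,i_j})\,\phi_{j,i_j}(t_j).
\end{equation}
Let $\mathcal S_\bk$ be the set of $t$ such that $t_j$ lies in the two cubes
supporting $\phi_{j,i_j}$ for each $j\le r$ and, if $r<n$,
$t_{r+1}\in[0,r_{r+1}]^d$. The function \eqref{col} is supported in
$\mathcal S_\bk$.

Keep only the nonzero terms with $r_j|l_j|\le n^5$ and
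$M^{-n-1}|k_{j,i}|\le n^5$ for all $j,i$. Write the truncated series as
$$\sum_\bk P_\bk(t)e^{2\pi i\bk\cdot\theta}
=\sum_\bl Q_\bl(\theta)e^{2\pi i\bl\cdot t},\qquad Q_0=1 .$$
There are at most $(n+1)M^{dn}$ patterns $(i_1,\dots,i_r)$. By \eqref{col}, each
$c_{\bk\bl}$ is a product of at most $2n$ factors, bounded by
$C\exp(-|r_jl_j|^{1/2})$ or $C\exp(-|M^{-n-1}k_{j,i}|^{1/2})$. So the sum of the
omitted $|c_{\bk\bl}|$ is at most $M^{Cn^2}\exp(-n^{5/2}/2)$, which is less than
$\e^2$ for large $n$. By Parseval's identity,
\begin{equation}\label{tail}
\sum_\bk\int_{\mathcal S_\bk^c}|P_\bk|^2\le\e^4,\qquad
\sum_{\bl\ne0}\int_{\mathcal T^c}|Q_\bl|^2\le\e^4 .
\end{equation}

Now we transplant this to $\R^d$. Since $\kappa>s$, there is a sequence of pairs
$X,N\to\infty$ with $\rho_1(X)\ge s/N$ and $\rho_2(N)\ge s/X$. Fix rationally
independent numbers $\alpha_j,\alpha_{j,i}\in[1,2]$, and put
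$$t_j(x)=\alpha_jM^{j-1}Nx/s,\qquad\theta_{j,i}(\xi)=-\alpha_{j,i}X\xi/s .$$
Define $\xi_\bl$ and $x_\bk$ by $\bl\cdot t(x)=\xi_\bl\cdot x$ and
$\bk\cdot\theta(\xi)=-x_\bk\cdot\xi$. For the retained indices,
$|x_\bk|\le X/2$ and $|\xi_\bl|\le N/2$. The distances between different
$x_\bk$, and between different $\xi_\bl$, tend to infinity.

Consider the set $\{x:t(x)\in\mathcal S_\bk\}$ in the coordinate $Nx/s$. Inside
a cube of side $M^{1-j}$, the condition on $t_j$, $j\le r$, confines it to at
most $A_0(d)$ cubes of side $M^{-j}$. Inside a cube of side $M^{-r}$, the
condition on $t_{r+1}$ confines it to at most $A_0$ cubes of side $M^{-n}$. So
the set has measure at most $A_0^nM^{-dn}$ in each unit cube. In the coordinate
$X\xi/s$, the set $\{\xi:\theta(\xi)\in\mathcal T\}$ has measure at most
$C_dnM^{-dn}$ in each unit cube. Take $A=2A_0$ and $n$ large. Then these sets
have density at most $\e/2$ in all balls of radius at least $s/N$ and $s/X$,
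respectively.

Put $H_\bk=\max(\e/2,\chi_{\mathcal S_\bk})$ and
$H=\max(\e/2,\chi_{\mathcal T})$. Let $\zeta,\zeta'$ be continuous, compactly
supported functions with values in $[0,1]$, equal to $1$ on $K$ and on a large
ball $B'$ centered at $0$, respectively. Define
\begin{align*}
\tilde f&=f-g+\sum_\bk g(x-x_\bk)P_\bk(t(x-x_\bk)),\\
\tilde h_1&=h_1+\chi_K\big(H_0(t(x))-\e\big)
+\sum_{\bk\ne0}\zeta(x-x_\bk)\big(H_\bk(t(x-x_\bk))-\e\big),\\
\tilde h_2&=h_2+\sum_{\bl\ne0}\zeta'(\xi-\xi_\bl)\big(H(\theta(\xi))-\e\big).
\end{align*}
Since $Q_0=1$, we have
$\hat{\tilde f}=\hat f+\sum_{\bl\ne0}\hat g(\xi-\xi_\bl)Q_\bl(\theta(\xi))$.
Clearly $\|\tilde f-f\|\le L\|g\|$ with $L=\sum|c_{\bk\bl}|$. Also
$\tilde f-f\to0$ weakly, so $\|\tilde f\|\ge\|f\|+o(1)$.

We will use equidistribution. If $\Phi$ is Riemann integrable on the torus and
$G\in L^1(\R^d)$, then $\int G(x)\Phi(t(x)+t^0)dx\to\int G\int\Phi$ uniformly in
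$t^0$, and the same is true for $\theta(\xi)$. For trigonometric polynomials
this is the Riemann--Lebesgue lemma. The general case follows by one-sided
approximation.

On $K$, the function $\tilde h_1$ tends weak-$*$ to $\int H_0\le\e$, so (W)
applies. Near the other $x_\bk$ the radii tend to $0$ and are at least $s/N$.
Near the $\xi_\bl$, $\bl\ne0$, they tend to $0$ and are at least $s/X$. So the
modifications there have averages at most $o(1)$. Thus
$\tilde\Theta_i\le\Theta_i+o(1)$.

The old contribution $\lambda\|g\|^2$ of $K$ to $\Delta_1$ disappears. We have
$(1-H_\bk)/H_\bk\le2\e^{-1}\chi_{\mathcal S_\bk^c}$, and similarly for $H$. So
equidistribution and \eqref{tail} give
$$\tilde\Delta_1\le\Delta_1-\lambda\|g\|^2+2\e^3\|g\|^2+o(1).$$
On the Fourier side, replace $\hat f$ and $\hat g$ by their restrictions to
$B'$. This changes $\tilde\Delta_2$ by an amount that is uniformly small when
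$B'$ is large, since $\tilde h_2\ge\min(\inf h_2,\e/2)$. The terms then have
disjoint supports, and the same argument gives
$\tilde\Delta_2\le\Delta_2+2\e^3\|g\|^2+\delta/2+o(1)$. \done

\noindent{\bf End of proof of Theorem \ref{T3}.}
Fix $M>A$ with $A\le M^{\eta/2}$. If $\kappa$ is large and finite, take the
largest $n$ with $4n^6M^{n+1}<\kappa$. Then $M^n=\kappa^{1-o(1)}$, so
$\e=(AM^{-d})^n\le\kappa^{-d+\eta}$ for $\kappa\ge\kappa_1(d,\eta)$. If
$\kappa=\infty$, take $n$ arbitrarily large. In both cases Lemma \ref{L8} gives
$\mu\lambda\le4\e^2<1$, and Lemma \ref{L5} applies. \done

\begin{thebibliography}{SVW}

\bibitem[AB]{AB} W. O. Amrein, A. M. Berthier, {\sl On support properties of
$L^p$-functions and their Fourier transforms}, J. Funct. Anal. 24 (1977),
258--267.

\bibitem[DL]{DL} D. L. Donoho, B. F. Logan, {\sl Signal recovery and the large
sieve}, SIAM J. Appl. Math. 52 (1992), 577--591.

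\bibitem[HJ]{HJ} V. Havin, B. J\"oricke, {\sl The Uncertainty Principle in
Harmonic Analysis}, Springer-Verlag, 1994.

\bibitem[K1]{K1} O. Kovrijkine, {\sl Some results related to the
Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), 3037--3047;
arXiv:math/0012186.

\bibitem[K2]{K2} O. Kovrizhkin, {\sl The Uncertainty Principle for certain
densities}, arXiv:math/0212151.

\bibitem[LS]{LS} V. N. Logvinenko, Yu. F. Sereda, {\sl Equivalent norms in
spaces of entire functions of exponential type}, Teor. Funktsii, Funktsional.
Anal. i Prilozhen. 19 (1973), 234--246.

\bibitem[NO]{NO} F. Nazarov, A. Olevskii, {\sl A function with support of finite
measure and ``small'' spectrum}, arXiv:1701.09114.

\bibitem[SVW]{SVW} C. Shubin, R. Vakilian, T. Wolff, {\sl Some harmonic analysis
questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. 8 (1998),
932--964.

\bibitem[WW]{WW} M. Wang, Y. Wang, {\sl The Shubin--Vakilian--Wolff uncertainty
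principle at half density}, arXiv:2609.13958.

\end{thebibliography}
\end{document}
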